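# Symmetric Polynomials Meet the Moment Curve: Near-Optimal Conditional Lower Bounds for Affine Degeneracy and Convex Hull Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Affine degeneracy testing (deciding whether $d+1$ of $n$ points in $\mathbb R^d$ lie on a hyperplane) has been solvable in time $O(n^d)$ since the 1980s. The known hardness reduction starts from $k$-SUM and can only explain an exponent of about $d/2$. Which leading constant is the right one?

We give a deterministic reduction from CNF-SAT with $m$ variables and up to $m^{6/5-\delta}$ clauses that preserves the leading term of the exponent. Unless such formulas can be decided in time $2^{(1-\Omega(1))m}$, there is no algorithm with running time

- $n^{(1-\varepsilon)d}$ for affine degeneracy testing, or
- $n^{(1-\varepsilon)d/2}$ for deciding whether a convex hull is simplicial, counting its facets, or computing its volume.

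Both leading constants match the classical algorithms. Here $d$ grows polylogarithmically with $n$. For every large fixed $d$, we obtain the same bounds from a sparse form of $k$-Orthogonal Vectors.

Our two assumptions are stronger than their usual dense versions. We show that reductions which encode each vector separately cannot start from the dense versions.

## 1 Introduction

Several basic questions about $n$ points in $\mathbb R^d$ have a very short answer, yet the best known algorithms build an entire geometric structure to find it. To decide whether $d+1$ points lie on a hyperplane, one constructs the dual arrangement in time $O(n^d)$ [9]. To decide whether the convex hull is simplicial, count its facets, or compute its volume, one constructs the hull in time $O(n^{\lfloor d/2\rfloor}+n\log n)$ [6].

The first problem, *affine degeneracy testing*, is conjectured to have no $O(n^{d-\varepsilon})$-time algorithm (see [5]). This conjecture now serves as a hardness assumption in its own right [18, 21].

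The evidence for it is of two kinds. If the input is accessed only through sidedness queries, then degeneracy testing needs $\Omega(n^d)$ queries, and simpliciality and facet counting need $\Omega(n^{\lceil d/2\rceil-1})$ [10, 11]. For unrestricted algorithms, $(d+1)$-SUM reduces to degeneracy testing, and $\lceil d/2\rceil$-SUM reduces to simpliciality [10, 12].

However, $k$-SUM is solvable in time $\tilde O(n^{\lceil k/2\rceil})$ by meeting in the middle. These reductions therefore account for only half of each exponent. The same gap appears for $k$-POL, where the sum is replaced by a polynomial, and Cardinal and Sharir [3] ask for a lower bound exceeding that of $k$-SUM. This leads to the question we study:

> *Can a meet-in-the-middle speedup exist for degeneracy and convex hull problems, or are the exponents $d$ and $d/2$ asymptotically optimal?*

We prove that they are optimal up to $o(d)$, under the assumptions stated in Section 1.2.

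### 1.1 Our Results

All our reductions pass through one arithmetic problem. For a finite multiset $A$ of integers, let $e_j(A)$ be its $j$-th elementary symmetric polynomial, with $e_0=1$. Let $p_A(x)=\prod_{t\in A}(x-t)$. Logarithms are binary.

**Definition 1.** A *symmetric equation* of arity $D$ consists of a set $T$ of more than $D$ positive integers, and integers $\lambda_0,\dots,\lambda_r$ with $1\le r\le D-3$ and $\lambda_1\neq0$.

- A *solution* is a $D$-element set $A\subseteq T$ with $\sum_{j=0}^r\lambda_je_j(A)=0$.
- A solution is *extreme* if $p_A(t)\ge0$ for all $t\in T$.

For example, $r=1$ gives $D$-SUM. Erickson [10] realizes this case on his "weird moment curve". Other projections of the moment curve realize every symmetric equation.

**Proposition 2.** Given a symmetric equation of arity $D=d+1$, one can compute in polynomial time sets $P_\tau\subseteq(\frac12\mathbb Z)^d$ of $|T|$ points, for $\tau\in\{-1,0,\frac12,1\}$, with the following properties.

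1. $P_0$ has $d+1$ points on a hyperplane if and only if the equation has a solution.
2. The three statements below all hold if there is no solution, and all fail if there is an extreme solution:
   - $\operatorname{conv}P_0$ is simplicial;
   - $\operatorname{conv}P_0$ and $\operatorname{conv}P_{1/2}$ have equally many facets;
   - $\operatorname{vol}\operatorname{conv}P_{-1}+\operatorname{vol}\operatorname{conv}P_1=2\operatorname{vol}\operatorname{conv}P_0$.

The coordinates have $O(D\log\max T+\log\max_j|\lambda_j|)$ bits.

*Proof sketch.* The equation says that a certain linear functional vanishes on $p_A$. We choose a curve whose affine functions are exactly the polynomials in the kernel of this functional. Solutions then correspond to hyperplanes through $D$ points, and extreme solutions give supporting hyperplanes. Appendix A has the full proof.

We say that a family of equations *represents* an instance of a decision problem if the instance is positive exactly when some equation has a solution. The representation is *strong* if a positive instance always yields an extreme solution. Our main construction is unconditional.

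**Theorem 3.** Let $1\le\Delta\le m$, $\log^9m\le k\le m$ and $k\le D\le3k$. A CNF formula with $m$ variables and at most $\Delta m$ clauses is represented by a family of symmetric equations of arity $D$ that can be listed in time $2^G$, where
$$G=O(m/\log m)+\big(\Delta m/k^{1/4}+k^{5/4}\big)\cdot\operatorname{polylog}m .$$
Each equation has $|T|=O(k2^{m/k})$ and numbers of $\operatorname{poly}(m)$ bits. The representation is strong if $D\ge2k$.

For constant arity we start from *sparse $k$-OV* with *width* $w$ and *load* $\Lambda$. An instance has lists $X_1,\dots,X_k$ of at most $n$ Boolean vectors each. Every coordinate $a$ has a *support*, which is a $w$-element subset of $[k]$, and every $i\in[k]$ lies in the supports of at most $\Lambda$ coordinates. The vectors of $X_i$ equal 1 on all other coordinates. The task is to decide whether there are $x_i\in X_i$ with $\prod_ix_i[a]=0$ for all $a$.

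**Theorem 4.** Fix a sufficiently large $k$, and fix $k\le D\le3k$, $w\le k^{1/4}$ and $\Delta\ge1$. A sparse $k$-OV instance of width $w$ and load $\lceil\Delta\log n\rceil$ is represented by a family of symmetric equations of arity $D$ that can be listed in time $O(n^{Cw^5\Delta k^{3/4}\log k})$, where $C$ is an absolute constant. Each equation has $|T|=O(n)$ and numbers of $O(\log n)$ bits. The representation is strong if $D\ge2k$.

Both theorems need a bound on the number of constraints. Some such bound is unavoidable if vectors are turned into points one at a time.

**Proposition 5.** Suppose that for each $g\in\{0,1\}^G$, every $x\in\{0,1\}^U$ is assigned $a$ points and every $y\in\{0,1\}^U$ is assigned $d+1-a$ points, all in $\mathbb Z^d$ with $B$-bit coordinates. Suppose that $x$ and $y$ are orthogonal exactly when their $d+1$ points are affinely dependent for some $g$. Then $U=O(d^2(G+\log(2dB)))$.

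### 1.2 Consequences: Conditional lower bounds

Assumptions must now be chosen with care. The 3SUM hypothesis [2], the $k$-SUM hypothesis for odd $k$ [4] and the hyperclique hypothesis [1, 26] were recently refuted. So were ETH and SETH, by a $2^{o(m)}$-time algorithm for formulas of constant width [19]. We use the following two statements.

**Hypothesis 6 (Superlinear SAT).** There is $\gamma\in(0,1/5)$ such that, for every $\varepsilon>0$, satisfiability of CNF formulas with $m$ variables and $m^{1+\gamma}$ clauses of arbitrary width cannot be decided in time $O(2^{(1-\varepsilon)m})$.

**Hypothesis 7 (Sparse $k$-OV).** There is $\gamma\in(0,1/4)$ such that, for every $\varepsilon>0$ and all sufficiently large $k$, sparse $k$-OV with width $\lceil\log^2k\rceil$ and load $\lceil k^\gamma\log n\rceil$ cannot be decided in time $O(n^{(1-\varepsilon)k})$.

We formulate these hypotheses here. They are stronger than the usual ones for polynomial-size CNF formulas and for $k$-OV, respectively. We know of no algorithm contradicting either. In particular, the standard conversion of $m^{1+\gamma}$ long clauses to constant width creates at least $m^{1+\gamma}$ variables, so it gains nothing from the slightly subexponential algorithm of [19].

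By *hull problems* we mean deciding simpliciality, counting facets and computing the exact volume of the convex hull. Inputs are $n$ points with $B$-bit integer coordinates.

**Theorem 8.** Let $\varepsilon>0$.

1. Assume Hypothesis 6, and let $d$ be part of the input. Affine degeneracy testing cannot be solved in time $(dB)^{O(d)}n^{(1-\varepsilon)d}$, and no hull problem can be solved in time $(dB)^{O(d)}n^{(1-\varepsilon)d/2}$.
2. Assume Hypothesis 7, and fix any sufficiently large $d$. Affine degeneracy testing cannot be solved in time $O(n^{(1-\varepsilon)d})$, and no hull problem can be solved in time $O(n^{(1-\varepsilon)d/2})$, even for $B=O(\log n)$.

*Proof.* For (1), choose $\kappa\in(4\gamma,4/5)$ and $k=\lceil m^\kappa\rceil$. Apply Theorem 3 with $D=k$ for degeneracy and with $D=2k$ for the hull problems. Then $G=o(m)$.

By Proposition 2, at most three calls per equation decide the formula, after scaling coordinates by 2. Each call has $n=O(k2^{m/k})$ and $B=\operatorname{poly}(m)$, so it would take time $2^{(1-\varepsilon)m+O(k\log m)}$. The total is $2^{(1-\varepsilon+o(1))m}$, contradicting Hypothesis 6.

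For (2), apply Theorem 4 with $D=d+1$, taking $k=D$ for degeneracy and $k=\lfloor D/2\rfloor$ for the hull problems. The total exponent is at most $(1-\varepsilon)k+O(k^{3/4+\gamma}\log^{11}k)$. This is below $(1-\varepsilon/2)k$ for large $k$. ∎

| Problem | Best algorithm | Lower bound from $k$-SUM | Theorem 8 |
|---|---|---|---|
| Affine degeneracy | $d$ | about $d/2$ | $d-o(d)$ |
| Hull simpliciality | $\lfloor d/2\rfloor$ | about $d/4$ | $d/2-o(d)$ |

*Table 1: Exponents of $n$. The two lower-bound columns rest on different assumptions.*

The reduction remains informative if Hypothesis 6 is only approximately true. The same proof turns an $n^{cd}$-time degeneracy test into a $2^{(c+o(1))m}$-time algorithm for these formulas, for every $c>0$.

The degeneracy bound passes immediately to finding a minimum-volume simplex, finding a hyperplane through the most points, and testing whether all maximal minors of a matrix are nonzero. For $D=k$, our equations are also $k$-POL instances whose coefficients are part of the input. Under Hypothesis 7, this answers the question of Cardinal and Sharir with the bound $n^{k-o(k)}$.

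**Related Work.** Proposition 2 extends the constructions of Gajentaan and Overmars [12] and Erickson [10]. Subset problems with prescribed symmetric polynomials were shown NP-hard by Gandikota, Ghazi and Grigorescu [13]. Dutta, Polak and Schmidt [8] reduce arithmetic progressions to collinearity in the plane, and they too guess a short invariant to remove unwanted degeneracies.

We use Schuler's width reduction [23] and the splitting of variables into $k$ lists from Pătraşcu and Williams [20]. Gorbachev and Künnemann [16] pack many variables into each coordinate so that every constraint can be read from short prefixes. Our packing has the same aim but uses residues.

Chinese remainder encodings of orthogonality, with the resulting integer guessed, come from Williams [24] and Chen [7]. Saha, Xu and Ye [22] introduced number fields into this setting. Appendix B adapts their idea to products of $w$ factors, with overhead logarithmic in the number of summands. The main new ingredient is Lemma 10.

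## 2 Constructions

In this section we prove a general packing lemma and deduce Theorem 3. Theorem 4 is deduced in Appendix B. Throughout, $k$ is sufficiently large, and
$$S=\lceil k^{1/4}\rceil,\qquad b=S^2,\qquad 1\le w\le S,\qquad k\le D\le3k .$$

**Definition 9.** Let $M,R,L$ be positive integers. An *$(M,R,L)$-test system* on lists $X_1,\dots,X_k$ consists of $M$ tests and a set $V\subseteq\mathbb Z^M$.

- Test $s$ has pairwise disjoint, possibly empty *clusters* $C_{s,1},\dots,C_{s,b}\subseteq[k]$.
- An index $i$ in one of these clusters is *active* in test $s$ and has a function $u_{s,i}:X_i\to\mathbb Z$. Each index is active in at most $R$ tests.
- The *value* of test $s$ on $x=(x_1,\dots,x_k)\in X_1\times\dots\times X_k$ is
$$\sigma_s(x)=\sum_{c=1}^b e_w\big(u_{s,i}(x_i):i\in C_{s,c}\big).$$
It always satisfies $|\sigma_s(x)|<2^L$.

The system *accepts* $x$ if $(\sigma_1(x),\dots,\sigma_M(x))\in V$. We require membership in $V$ to be decidable in time polynomial in $n,k,M,L$, where $n$ bounds the list sizes.

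**Lemma 10.** For an $(M,R,L)$-test system, put $\theta=\log(M+k)$ and
$$\beta=\log(kn)+M(L/S+\theta)+Rw(L+S\theta)+k\theta/S .$$
The existence of an accepted tuple is represented by a family of symmetric equations of arity $D$ that can be listed in time $2^{O(wS^2\beta)}$. Each has $|T|\le D+2kn$ and numbers of $O(wS^3\beta)$ bits. The representation is strong if $D\ge2k$.

Each list entry will become one integer, and each test will be evaluated modulo a power of its own prime. Making an inactive integer vanish modulo that whole power would make the integers too long. We only make it divisible by a much smaller power. The interference that remains is determined by $e_1,\dots,e_S$, and these are short enough to guess.

*Proof.* We may assume that no list is empty. Put $r=wb+(w+1)S$. For large $k$ we have $S\le r\le3S^3\le D-3$ and $b\le D$.

**The set $T$.** Choose distinct primes $q_1,\dots,q_M,q'_1,\dots,q'_{\lceil k/S\rceil}$, all larger than $D$ and with $O(\theta)$ bits. Let $\rho_s$ be the least power of $q_s$ with $\rho_s^S\ge2^{L+1}$, and put
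$$y_s=\rho_s^S,\qquad Q_s=y_s^{w+1}.$$
Then $\log\rho_s=O(L/S+\theta)$.

An entry $x\in X_i$ is encoded by an integer $t(x)$ with the following residues.

1. If $i\in C_{s,c}$, then $t(x)\equiv c+y_su_{s,i}(x)\pmod{Q_s}$.
2. If $i$ is not active in test $s$, then $t(x)\equiv0\pmod{\rho_s}$.
3. Write $i=(h-1)S+c$ with $c\in[S]$. Then $t(x)\equiv c\pmod{q'_h}$, and $t(x)\equiv0\pmod{q'_{h'}}$ for $h'\ne h$.

Call an integer *idle* if it is divisible by all $\rho_s$ and all $q'_h$.

Let $\Pi$ be the largest product of the moduli imposed on one entry, so $\log\Pi=O(\beta)$. By the Chinese remainder theorem, every interval of $\Pi$ consecutive integers contains a valid $t(x)$, and it also contains an idle integer.

Cut the positive integers into such intervals. Take one idle integer from each of the first $D$ intervals. Then, for each list entry $x$ in turn, take $t(x)$ from the next interval and an idle *twin* of $t(x)$ from the interval after it. These numbers form $T$.

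With $N=\max T$ and $Q=\prod_sQ_s$, we have
$$|T|\le D+2kn,\qquad \log N=O(\beta),\qquad Q\le N^{(w+1)S}.$$
The last bound holds because $T$ contains a positive multiple of $\prod_s\rho_s$.

**Choosing one entry per list.** Call a $D$-element set $A\subseteq T$ a *transversal* for $(x_1,\dots,x_k)$ if it consists of $t(x_1),\dots,t(x_k)$ and $D-k$ idle integers. The *signature* of $A$ is $(e_1(A),\dots,e_S(A))$.

Let $k_h=\min\{S,k-(h-1)S\}$. Call $g\in\mathbb Z^S$ *admissible* if
$$g_j\equiv e_j(\{1,\dots,k_h\})\pmod{q'_h}\qquad\text{for all }h\text{ and all }j\in[S].$$

**Claim 11.** A $D$-element set $A\subseteq T$ is a transversal if and only if its signature is admissible.

*Proof of Claim.* The nonzero residues of a transversal modulo $q'_h$ are $1,\dots,k_h$, once each. So its signature is admissible.

Conversely, suppose the signature is admissible. Fix $h$, and let $n_c$ count the elements of $A$ with residue $c$ modulo $q'_h$. The first $S$ power sums are integer polynomials in $e_1,\dots,e_S$. Hence
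$$\sum_{c=1}^Sn_cc^j\equiv\sum_{c=1}^{k_h}c^j\pmod{q'_h}\qquad(j\in[S]).$$
The matrix $(c^j)_{c,j\in[S]}$ is invertible modulo $q'_h>S$. Thus $n_c\equiv1$ for $c\le k_h$. Since $n_c\le D<q'_h$, we get $n_c=1$. So each list contributes exactly one element. ◁

**Reading the tests.** The next claim is the core of the construction.

**Claim 12.** Given the signature $g$ of some transversal, one can compute in polynomial time integers $0\le\mu_0,\dots,\mu_r<Q$ with the following property. If $A$ is any transversal with signature $g$, and $x$ is its tuple, then $\Phi_g(A):=\sum_{j=0}^r\mu_je_j(A)$ satisfies
$$\Phi_g(A)\equiv y_s^w\sigma_s(x)\pmod{Q_s}\qquad\text{for all }s .$$

*Proof of Claim.* By the Chinese remainder theorem, it suffices to find the coefficients modulo one $Q_s$. We drop the index $s$ from $q_s,\rho_s,y_s,C_{s,c}$. Write $u_i=u_{s,i}(x_i)$ and $e_{j,c}=e_j(u_i:i\in C_c)$. Let
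$$E(z)=\prod_{t\in A}(1+tz)=\sum_je_j(A)z^j .$$

Let $J(z)$ be the product of those factors that come from idle integers or inactive lists. Its coefficient of $z^j$ is divisible by $\rho^j$. Therefore:

- $J\equiv1\pmod q$;
- $J$ has degree less than $S$ modulo $y$;
- $J$ has degree less than $(w+1)S$ modulo $y^{w+1}$.

By the choice of residues,
$$E(z)\equiv J(z)\prod_{c=1}^b\prod_{i\in C_c}(1+cz+yu_iz)\pmod{y^{w+1}}.\tag{1}$$

Reducing (1) modulo $y$ gives the power series identity
$$J(z)\equiv E(z)\prod_c(1+cz)^{-|C_c|}\pmod y .$$
Only the terms of degree less than $S$ are needed to recover $J$ modulo $y$. So $J\bmod y$ can be computed from $g$ alone.

Next define $K(z)=\prod_c(1+cz)^{w-|C_c|}\in\mathbb Z[[z]]$, which does not depend on $A$. Expanding in powers of $y$ gives
$$(1+cz)^{w-|C_c|}\prod_{i\in C_c}(1+cz+yu_iz)\equiv F_c(z)\pmod{y^{w+1}},$$
where
$$F_c(z)=\sum_{j=0}^wy^je_{j,c}\,z^j(1+cz)^{w-j}.$$
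Each $F_c$ is a polynomial of degree at most $w$. By (1), $KE\equiv J\prod_cF_c$ modulo $y^{w+1}$, and the right side has degree at most $r$ modulo $y^{w+1}$.

Let $H$ be the truncation of $KE$ to degrees at most $r$. Then $H\equiv J\prod_cF_c$ as polynomials modulo $y^{w+1}$. The coefficients of $H$ are fixed integer linear forms in $e_0(A),\dots,e_r(A)$.

Evaluate at $z_c=-c^{-1}\bmod y^{w+1}$, which exists because $q>b$. Since $1+cz_c\equiv0$, we have $F_c(z_c)\equiv y^we_{w,c}z_c^w$. The other factors therefore matter only modulo $y$, and
$$H(z_c)\equiv y^we_{w,c}\,\kappa_c\pmod{y^{w+1}},\qquad
\kappa_c:=z_c^wJ(z_c)\prod_{c'\neq c}(1+c'z_c)^w\bmod y .$$

The number $\kappa_c$ can be computed from $g$. It is a unit modulo $y$, because $J(z_c)\equiv1$ and $1+c'z_c\equiv(c-c')/c\not\equiv0$ modulo $q$. Let $\bar\kappa_c$ be an inverse modulo $y$. Then
$$\sum_c\bar\kappa_cH(z_c)\equiv y^w\sum_ce_{w,c}=y^w\sigma_s(x)\pmod{y^{w+1}} .$$
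The left side is the required linear form. ◁

**The equations.** Let $Z=(r+1)Q(DN)^r=N^{O(wS^2)}$. Every $D$-element set $A\subseteq T$ satisfies $0\le e_j(A)\le(DN)^j$.

Enumerate all admissible $g$ with $0\le g_j\le(DN)^j$, and run the computation of Claim 12 on each. Discard $g$ if an inversion fails. This never happens for the signature of a transversal. For every remaining $g$ and every $A$, we have $0\le\Phi_g(A)\le Z$.

Also enumerate all integers $\varphi\in[0,Z]$. Keep $\varphi$ if there is $v\in V$ with $|v_s|<2^L$ and $\varphi\equiv y_s^wv_s\pmod{Q_s}$ for all $s$. Since $y_s\ge2^{L+1}$, there is at most one candidate $v$, and it can be read off from $\varphi$.

For each remaining pair $(g,\varphi)$, output the equation
$$\big(\Phi_g(A)-\varphi\big)+\sum_{j=1}^S(Z+1)^j\big(e_j(A)-g_j\big)=0.\tag{2}$$
Its coefficient of $e_1$ is positive. Each difference in parentheses has absolute value at most $Z$. Reducing repeatedly modulo $Z+1$ shows that (2) holds exactly when $A$ has signature $g$ and $\Phi_g(A)=\varphi$.

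There are $N^{O(wS^2)}$ pairs to consider, which gives the claimed running time. The coefficients have $O(S\log Z)=O(wS^3\beta)$ bits.

**Correctness.** Suppose $A$ solves (2). By Claim 11 it is a transversal for some $x$. By Claim 12, the vector $v$ read from $\varphi$ equals $(\sigma_s(x))_s$. Hence $x$ is accepted.

Conversely, let $x$ be accepted, and let $A$ be any transversal for $x$. Its signature $g$ and the value $\varphi=\Phi_g(A)$ are both kept, and $A$ solves their equation.

If $D\ge2k$, let $A$ consist of the numbers $t(x_i)$, their twins, and the $D-2k$ smallest elements of $T$. Consider any $t\in T\setminus A$. It exceeds those smallest elements, and it does not lie between a number and its twin. Thus $p_A(t)>0$, and the solution is extreme. ∎

To build test systems, we use a simple scheduling fact.

**Observation 13.** Consider $h$ subsets of $[k]$, each of size at most $a$, with every index in at most $R$ of them. They can be divided into at most $aR+h/b$ groups, each consisting of at most $b$ pairwise disjoint sets.

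*Proof.* Each set meets fewer than $aR$ others, so greedy coloring uses at most $aR$ colors. Cut every color class into groups of size $b$ and at most one smaller group. ∎

*Proof of Theorem 3.* We may assume that $m$ is large and that no clause repeats a variable. Let $w=\lceil\log^2m\rceil$, so $w\le S$. The notation $\tilde O$ hides powers of $\log m$.

**Reducing the width.** Following [23], as long as some clause has more than $w$ literals, branch in two ways. Either shorten the clause to its first $w$ literals, or set these literals to false and simplify. The formula is satisfiable exactly when some branch is.

A path has at most $\Delta m$ steps of the first kind and at most $m/w$ of the second. So there are at most $(2m^2)^{m/w}=2^{O(m/\log m)}$ leaves.

At a leaf, at most $m/\log m$ variables occur more than $\Delta w\log m$ times. Try all assignments to them, and discard formulas containing an empty clause. We are left with $2^{O(m/\log m)}$ formulas, which we treat separately.

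**Passing to lists.** Split the variables into $k$ blocks of size at most $\lceil m/k\rceil$, and let $X_i$ list the assignments to block $i$.

Each clause $a$ becomes a coordinate. Its support starts as the set of blocks that it meets. Pick one such block $i$, and add blocks from $i+1,\dots,i+w-1$ (modulo $k$) until the support has size $w$. Put $x[a]=1$ exactly when the partial assignment $x$ satisfies no literal of $a$.

This gives an equivalent sparse $k$-OV instance with load
$$\Lambda=w\lceil m/k\rceil\lceil\Delta w\log m\rceil=\tilde O(\Delta m/k).$$

**Building the tests.** Divide the coordinates into at most $k\Lambda/S+1$ *bundles* of at most $S$ coordinates each. The cluster of a bundle is the union of its supports. It has size at most $wS$, and each index lies in at most $\Lambda$ clusters. Since $k\le S^4$, Observation 13 arranges the clusters into $M=O(wS\Lambda)$ tests, with $R=\Lambda$.

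Choose distinct primes $\pi_1,\dots,\pi_S>b$ with $O(\log k)$ bits, and let $P$ be their product. Consider a bundle in test $s$, an index $i$ in its cluster, and $x\in X_i$. Define $u_{s,i}(x)\in[0,P)$ by its residues. Modulo $\pi_p$ it equals $x[a]$ if the bundle has a $p$-th coordinate $a$ whose support contains $i$. Otherwise it equals 0 modulo $\pi_p$.

Modulo $\pi_p$, only the $w$ indices in the support of $a$ can have nonzero values. The cluster therefore contributes $\prod_ix_i[a]$ to $\sigma_s$. So $\sigma_s\bmod\pi_p$ counts the bundles of test $s$ whose $p$-th clause is violated, and this count is at most $b<\pi_p$.

Hence an assignment is satisfying exactly when $P$ divides every $\sigma_s$. This defines $V$. Since $0\le\sigma_s\le b(kP)^w$, we may take $L=\tilde O(S)$.

In Lemma 10 we now have $\beta=\tilde O(m/k+S\Lambda+k/S)$, and so
$$wS^2\beta=\tilde O(S^3\Delta m/k+Sk)=\tilde O\big(\Delta m/k^{1/4}+k^{5/4}\big).$$
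Taking the union of the families over all branches proves the theorem. ∎

## 3 Limits

We use the following theorem of Göös and Watson [15]. For every $\alpha>0$, a private-coin protocol that accepts orthogonal pairs in $\{0,1\}^U$ with probability at least $\alpha$, and all other pairs with probability at most $\alpha/2$, must communicate $\Omega(U)$ bits. The implied constant does not depend on $\alpha$.

*Proof of Proposition 5.* A nonzero orientation determinant of $d+1$ of the points has at most $E=O(d(B+\log d))$ prime factors.

Alice, who holds $x$, picks $g$ uniformly at random. She also picks a prime $q$ uniformly among the first $2^{G+1}E$ primes. She sends $g$, $q$ and her points modulo $q$, using $O(d^2(G+\log(2dB)))$ bits. Bob accepts if the determinant vanishes modulo $q$.

An orthogonal pair is accepted with probability at least $2^{-G}$. Any other pair is accepted with probability at most $2^{-G-1}$. The cited theorem gives the bound. ∎

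In a tight reduction from SAT, the quantities $d$, $G$ and $\log B$ are all $O(m)$. Encodings of this kind therefore handle only $O(m^3)$ clauses. For fixed $d$ and $G=O(d\log n)$, they handle only $O(d^3\log n)$ coordinates. A reduction from arbitrary polynomial-size formulas, or from $k$-OV in arbitrarily large logarithmic dimension, would have to work differently.

## 4 Conclusion and Outlook

Under Hypothesis 6 for growing dimension, and Hypothesis 7 for fixed dimension, affine degeneracy testing has exponent $d-o(d)$ and the three hull problems have exponent $d/2-o(d)$. This determines the leading constants, for which the reductions from $k$-SUM left a factor of two open.

We do not prove the sharper conjecture that degeneracy testing needs time $n^{d-o(1)}$ in each fixed dimension. Our bounds also say nothing about small dimensions, such as three collinear points in the plane. Finally, it would be useful to raise the permitted number of clauses from $m^{6/5-\delta}$ toward the cubic limit of Section 3, since this would weaken the assumption.

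## A Reductions

*Proof of Proposition 2.* Put $a_{D-j}=(-1)^j\lambda_j$ for $0\le j\le r$, and $a_i=0$ for $0\le i<D-r$. In particular, $a_0=a_1=a_2=0$ and $a_{D-1}\neq0$.

Define a linear functional on polynomials of degree at most $D$ by $\Psi(x^i)=a_i$. For every $D$-element set $A$,
$$\Psi(p_A)=\sum_j\lambda_je_j(A).$$
Let $I=[D]\setminus\{D-1\}$, and map $t$ to
$$\pi(t)=\big(a_{D-1}t^i-a_it^{D-1}\big)_{i\in I}\in\mathbb R^d .$$
For real $\tau$, let $\pi_\tau$ be the same map with $\lambda_0$ replaced by $\lambda_0+\tau$, and put $P_\tau=\pi_\tau(T)$. The bound on the coordinates is immediate.

The constant 1 and the $d$ coordinate polynomials are linearly independent and lie in $\ker\Psi$, which has dimension $D$. So composition with $\pi$ identifies the affine functions on $\mathbb R^d$ with $\ker\Psi$. A nonzero polynomial in $\ker\Psi$ has at most $D<|T|$ roots, so $P_0$ is full-dimensional.

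The first two coordinates of $\pi(t)$ are $a_{D-1}(t,t^2)$. Hence the points are distinct, and each is a vertex of the hull. All of this holds for every $\tau$, with $\Psi$ changed accordingly.

**Degeneracy.** The $D$ points $\pi(A)$ lie on a hyperplane exactly when some nonzero polynomial in $\ker\Psi$ vanishes on $A$. Such a polynomial is a scalar multiple of $p_A$. So the condition is $\Psi(p_A)=0$, which proves (1).

**Simpliciality.** If there is no solution, the points are in general position and the hull is simplicial.

If $A$ is an extreme solution, then $p_A$ defines a supporting hyperplane containing $\pi(A)$. By the previous paragraph it is the only hyperplane containing $\pi(A)$. So $\pi(A)$ spans a facet, and this facet has $d+1$ vertices.

**Facets.** For $0<\tau\le\frac12$, the number $\Psi(p_A)+\tau$ is never zero, because $\Psi(p_A)$ is an integer. So $P_\tau$ is in general position, and all its orientations are constant on this interval. Its facets are therefore given by one fixed family $\mathcal F$ of $d$-element subsets of $T$. If there is no solution, the same holds on $[0,\frac12]$, and the two facet counts agree.

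Now suppose there is an extreme solution. We first show that
$$\partial\operatorname{conv}P_0=\bigcup_{F\in\mathcal F}\operatorname{conv}\pi_0(F).$$
Each set on the right lies in a limit of supporting hyperplanes, and hence in the boundary. Conversely, fix an interior point $o$ and a boundary point $v$ of $\operatorname{conv}P_0$. As $\tau\to0$, the ray from $o$ through $v$ leaves $\operatorname{conv}P_\tau$ at a point tending to $v$. Along a subsequence, these points belong to the facet of one fixed $F\in\mathcal F$. So $v\in\operatorname{conv}\pi_0(F)$.

It follows that each facet of $\operatorname{conv}P_0$ is the union of those $(d-1)$-dimensional simplices $\operatorname{conv}\pi_0(F)$ that it contains. Indeed, this union is closed, and the other sets meet the facet in measure zero. No such simplex lies in two facets, and a non-simplicial facet needs at least two simplices. Thus $\operatorname{conv}P_0$ has fewer than $|\mathcal F|$ facets.

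**Volume.** Let $\gamma(t)=(t,t^2,\dots,t^D)$. The cyclic polytope $\operatorname{conv}\gamma(T)$ is simplicial. Its facets correspond to the $D$-element sets $A$ for which $p_A$ does not change sign on $T$. Call this family $\mathcal C$.

We have $\pi=\Pi\circ\gamma$, where $\Pi(v)=(a_{D-1}v_i-a_iv_{D-1})_{i\in I}$ is a linear map with kernel spanned by $a=(a_1,\dots,a_D)$. Almost every point of $\operatorname{conv}P_0$ lies in the images of exactly two facets. So
$$\operatorname{vol}\operatorname{conv}P_0=\tfrac12\sum_{A\in\mathcal C}\operatorname{vol}\operatorname{conv}\pi(A).$$

For $A=\{t_0,\dots,t_d\}$, put $v_j=\gamma(t_j)-\gamma(t_0)$. Row elimination gives
$$|\det(\Pi v_1,\dots,\Pi v_d)|=|a_{D-1}|^{D-2}\,|\det(a,v_1,\dots,v_d)| .$$
As linear forms in $a$, both $\det(a,v_1,\dots,v_d)$ and $\Psi(p_A)$ are nonzero and vanish on the span of the $v_j$. They are therefore proportional, with a factor depending only on $A$.

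Changing $\tau$ leaves $a_{D-1}$ fixed and adds $\tau$ to $\Psi(p_A)$. Hence
$$\operatorname{vol}\operatorname{conv}P_\tau=\sum_{A\in\mathcal C}c_A\,|\Psi(p_A)+\tau| ,$$
with constants $c_A>0$ independent of $\tau$.

For an integer $z$, the expression $|z-1|+|z+1|-2|z|$ equals 2 if $z=0$ and equals 0 otherwise. So the volume identity fails exactly when $\mathcal C$ contains a solution. Every extreme solution belongs to $\mathcal C$. ∎

## B Constructions: Omitted Proofs and Details

For fixed $k$, one prime per coordinate would cost an extra factor of $\log\log n$ in the exponent. We avoid it with the following code.

An *array* has at most $b$ rows, each consisting of $w$ vectors $x_{c,1},\dots,x_{c,w}\in\{0,1\}^\ell$. It is *good* if $\prod_hx_{c,h}[p]=0$ for every row $c$ and every position $p$.

A *product code* of length $\ell$ with $L$ bits is a map $f:\{0,1\}^\ell\to\mathbb Z$ with the following properties. The *value* $\sum_c\prod_hf(x_{c,h})$ of every array has absolute value less than $2^L$, and a good array never has the same value as a bad one.

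**Lemma 14.** For all $b\ge2$ and $w,\ell\ge1$, there is a product code with $O(w^2\ell\log(bw))$ bits.

We use two known results.

- There is a constant $c_0\ge1$ such that, for every power of two $\nu$, some totally real number field of degree $\nu$ has discriminant at most $c_0^{2\nu}$. This follows from the existence of a real quadratic field with an infinite 2-class field tower, unramified at all places [14, 25]. The layers of the tower have 2-groups as Galois groups over the base, so there are intermediate fields of every 2-power degree. All of them have the same root discriminant.
- Let $\mathcal G\subseteq\{0,\dots,\eta-1\}^\nu$ satisfy $|\mathcal G|>\sum_{i<\ell}\binom\nu i\binom\eta2^i$. Then there are $\ell$ positions, with two distinct symbols at each, such that all $2^\ell$ combinations of these symbols occur in $\mathcal G$. This is Natarajan's lemma in the form of [17].

*Proof.* Let $\eta=\lceil2c_0\rceil$. Choose a power of two $\nu=\Theta(\ell)$ with $\nu\ge\ell$ and $(e\nu\eta^2/\ell)^\ell<2^\nu$, and take a field of degree $\nu$ as above.

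The real embeddings identify its ring of integers with a lattice $\mathcal O\subseteq\mathbb R^\nu$ of covolume at most $c_0^\nu$. This lattice is closed under coordinatewise multiplication, and
$$\prod_j|\xi_j|\ge1\qquad\text{for all }\xi\in\mathcal O\setminus\{0\}.\tag{3}$$

**Encoding in the lattice.** Put $H=4b+4w+2$. Consider the cubes $Hv+[0,1)^\nu$ for $v\in\{0,\dots,\eta-1\}^\nu$. Their total volume is $\eta^\nu$. By averaging, some translate of $\mathcal O$ has at least $2^\nu$ points in their union. By (3), no cube contains two of these points.

Apply Natarajan's lemma to the labels $v$ of the occupied cubes, and number the resulting positions $1,\dots,\ell$. For $x\in\{0,1\}^\ell$, choose a point whose label has the larger symbol where $x[p]=1$ and the smaller symbol where $x[p]=0$. Subtract the point chosen for the zero vector.

The result $\alpha(x)$ lies in $\mathcal O$, and its coordinates have absolute value at most $\eta H$. Moreover,
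$$|\alpha(x)_p-H_p\,x[p]|<1\qquad(p\in[\ell]),$$
where the numbers $H_p\ge H$ do not depend on $x$.

For an array, let $\xi=\sum_c\prod_h\alpha(x_{c,h})\in\mathcal O$. If the array is good, then $|\xi_p|\le b(H_p+1)^{w-1}$ for every $p\in[\ell]$. If it is bad at position $p$, then
$$\xi_p\ge(H_p-1)^w-b(H_p+1)^{w-1}>b(H_p+1)^{w-1}.$$
The last step uses $\big(\frac{H_p-1}{H_p+1}\big)^{w-1}\ge1-\frac{2w}{H_p+1}\ge\frac12$ and $H_p-1>4b$. So good and bad arrays give different elements $\xi$.

**Passing to integers.** All coordinates of $\xi$ are bounded in absolute value by $W=b(\eta H)^w$. By (3), two different elements of this kind have first coordinates at distance at least $(2W)^{1-\nu}$.

Put $\Gamma=w2^{w+1}(2W)^\nu$ and $f(x)=\lfloor\Gamma\alpha(x)_1\rfloor$. The value of an array differs from $\Gamma^w\xi_1$ by at most
$$bw(2\Gamma\eta H)^{w-1}\le w2^{w-1}W\,\Gamma^{w-1}<\tfrac12\Gamma^w(2W)^{1-\nu}.$$
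Hence good and bad arrays still have different values. The values are bounded by $b(2\Gamma\eta H)^w=2^{O(w^2\ell\log(bw))}$. ∎

We make the code constructive by Chinese remainder recursion, as in [7].

**Lemma 15.** For fixed $b\ge2$ and $w$, and large $\ell$, a product code with $O(w^4\ell\log(bw))$ bits can be constructed in time $2^{o(\ell)}$. The constant in the bit bound is absolute. After the construction, evaluating $f$ and deciding from the value of an array whether it is good take time $\operatorname{poly}(\ell)$.

*Proof.* Suppose $f_0$ has length $\ell_0$ and $L_0\ge\max\{\ell_0,\log b\}$ bits, and let $g\le2^{\ell_0}$. Choose $g$ distinct primes larger than $2^{L_0+1}$, each with $O(L_0)$ bits.

Split a vector of length $g\ell_0$ into $g$ pieces. Encode it by the least nonnegative integer that is congruent, modulo the $j$-th prime, to the code of the $j$-th piece. The value of an array then determines the $f_0$-value of each piece, and the array is good exactly when all its pieces are. This is a code of length $g\ell_0$ with $O(wgL_0)$ bits.

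Start with $\ell_0=\lceil\log\log\ell\rceil$. Exhaustive search finds a code as in Lemma 14, together with its table of good values, in time $2^{O(\log\ell\log\log\ell)}$.

Lengthen it once to the least multiple of $\ell_0$ that is at least $\log\ell$. Lengthen it again to a length in $[\ell,2\ell]$, and pad inputs with zeros. Each step multiplies the number of bits per position by $O(w)$. All primes have $O(\log\ell)$ bits, so they can be found in time $\operatorname{poly}(\ell)$. ∎

*Proof of Theorem 4.* Let $\Lambda=\lceil\Delta\log n\rceil$ and $\ell=\lceil\Lambda/k^{w-1}\rceil$. We may assume that $n$ is large.

Group the coordinates by their support. Cut each group into bundles of size $\ell$ and at most one smaller bundle. The cluster of a bundle is its common support.

An index lies in at most $k^{w-1}$ distinct supports. So it lies in at most $\Lambda/\ell+k^{w-1}\le R$ clusters, where $R=2k^{w-1}$. There are at most $kR$ clusters, and Observation 13 arranges them into
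$$M\le wR+kR/b=O(S^2R)$$
tests.

Let $f$ be the code of Lemma 15, with $L=O(w^4\ell\log k)$ bits. Its construction takes time $n^{o(1)}$. For an index $i$ in a cluster of test $s$, let $u_{s,i}(x)$ be the code of the restriction of $x$ to that cluster's bundle, padded with zeros.

Each nonempty cluster has exactly $w$ elements, so $e_w$ is simply the product of their codes. Hence $\sigma_s$ is the value of the array formed by the bundles of test $s$. Let $V$ require all these arrays to be good. The system then accepts exactly the orthogonal tuples.

Here $M$, $R$ and $\theta$ do not depend on $n$, and $R\ell\le2\Lambda+R$. Therefore
$$\beta=O(\log n+(S+w)RL)+O_k(1)=O(w^4S\Delta\log k\cdot\log n)+O_k(1).$$
Lemma 10 lists the required equations in time $2^{O(wS^2\beta)}=O(n^{Cw^5\Delta k^{3/4}\log k})$. ∎
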